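\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{One Deviation Delivers the (Diamond) Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{whit} shows that the Diamond paradox returns to the search model of \citet{wolinsky} when firms secretly choose what their visitors learn. We give a short proof. A firm can cap its visitors' posterior values at the stopping threshold, spread the excess evenly over all of them, and raise its price without losing a sale. This one deviation rules out both search and consumer surplus, for pure and mixed strategies and for any tie-breaking rule. We also find that one clause of the original theorem, that every visitor buys, requires a prior with no atom at zero, and we extend the theorem to asymmetric equilibria.
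\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83

\section{Introduction}

The argument of \citet{diamond} rests on a single deviation. A consumer who must pay to see another seller will put up with a small price increase from the present one, so no price below the monopoly price survives. \citet{wolinsky} escapes this conclusion through product differentiation. Some of a firm's visitors are then close to indifferent between buying and leaving, and a higher price drives them away.

\citet{whit} lets each firm in Wolinsky's market design the signal from which its visitors learn their match values. Like the price, the signal is hidden until the visit. His main result (Theorem 2.5 there) is that the paradox comes back: in every symmetric equilibrium in which firms are visited, nobody searches, consumer surplus is zero, and each firm sells to all of its visitors and earns the monopoly profit.

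In this paper we show that this result, too, rests on a single price increase. Because search is costly, some visitors must be offered strictly more than it takes to make them stop. Their slack is of no use to the firm. By garbling its signal, the firm can take it from them and add it, in equal shares, to the posterior value of \emph{every} visitor. The marginal buyers who restrain prices in Wolinsky's model now have room to spare, and the firm charges them more.

The original proof changes the signal and the price in separate steps. To rule out search under pure strategies, it pools an interval of values above the stopping threshold with a sufficiently small part of an interval below it. Mixed strategies take two further cases, each with its own deviation. A second lemma, divided according to the sign of the reservation value, then rules out consumer surplus. We replace these steps by one deviation, given by a formula. We do not need to treat mixing separately, to choose a small parameter, to know that prices are positive, or to show that demand drops below the threshold. To compute profits we use, as the original does, the fact that a firm can always reveal nothing.

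We obtain the whole theorem (Theorem \ref{main}), with one necessary correction. If the match value is zero with positive probability, a firm can earn the monopoly profit while turning away the consumers who have no use for its product. The claim that \emph{every} visitor buys is then false (Remark \ref{atom}). What holds for every prior is that each visitor with a positive match value buys. Our argument also carries over to heterogeneous firms and asymmetric equilibria (Theorem \ref{asym}), which the original theorem does not cover.

The closest work, apart from \citet{whit}, is on the ``informational Diamond paradox.'' \citet{avp} establish it with fixed prices, and \citet{aw}, which subsumes \citet{whit}, with posted prices and binary match values. \citet{bk} and \citet{hh} give brief arguments for it as a benchmark in models without prices. These arguments hold any price fixed and pool values across the stopping threshold in order to win \emph{more} sales. Ours only has to keep the sales that the firm already makes. \citet{board} obtain a related paradox when sellers disclose information about a common state.

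Our ingredients are not new. The idea that firms gain by coarsening information above the stopping threshold is taken from \citet{whit}. A net value truncated at the reservation value is the capped, or effective, value of \citet{kww}, \citet{armstrong}, and \citet{cdk}. Lemma \ref{cap} is a classical fact about stop-loss insurance, and its proof is the single-crossing argument of \citet{kn} and \citet{ohlin}. Our contribution is to use the truncation as a deviation that pays for a price increase.

\section{Model}

The model is that of \citet{whit}. There are $n$ firms, where $n$ may be infinite, and production is costless. A unit mass of risk-neutral consumers have unit demand and an outside option worth $0$. A consumer's match value $X$ at a firm has cdf $G$ on $[0,1]$ and mean $\mu$, and is independent across firms.

Each firm chooses a price $p \geq 0$ and a signal about $X$. We write $V$ for a visitor's posterior mean and $Y \coloneqq V - p$ for her \emph{net value}. As usual, we identify a signal with the distribution of $V$ (see, e.g., \citealp{gk}).

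\begin{remark}\label{mpc}
The distributions of $V$ that a firm can induce form the set $\M(G)$ of mean-preserving contractions of $G$. These are the cdfs $F$ that have mean $\mu$ and satisfy $\int_{-\infty}^{x} F \leq \int_{-\infty}^{x} G$ for all $x$. Any such $F$ is supported in $[0,1]$.
\end{remark}

An \emph{offer} is a pair $(p,F)$ with $F \in \M(G)$, and firms may randomize independently over offers. Consumers visit firms one at a time, in random order and with free recall. A visit reveals the firm's offer and a draw of $V$. The first visit is free and each later one costs $c>0$. We study symmetric weak perfect Bayesian equilibria in which nothing a consumer sees changes her beliefs about unvisited firms. A firm's offer affects neither who visits it nor what they have seen beforehand, so the firm maximizes its profit per visitor.

Given the firms' common strategy, the reservation value $z$ is the unique solution of
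\begin{equation}\label{res}\tag{$\star$}
c = \E(Y-z)^{+},
\end{equation}
where the expectation is over both the offer and the draw. Optimal search follows the rule of \citet{weitzman}. After each visit, let $b$ be the largest of $0$ and the net values seen so far. The consumer continues if $b<z$ and some firm is unvisited, and she stops if $b>z$. When she stops, she takes an option worth $b$. She may break ties in any way. We set
\[r \coloneqq \max\{z,0\}.\]
A consumer never arrives at a firm holding more than $r$, for she would have stopped earlier. Hence \emph{a visitor whose net value exceeds $r$ buys at once}.

We begin by checking that a firm can cap posterior values and hand the excess to everyone.

\begin{lemma}\label{cap}
Let $V$ have cdf $F \in \M(G)$, let $t \geq 0$, and put $\delta \coloneqq \E(V-t)^{+}$. Then the cdf $\hat{F}$ of $\hat{V} \coloneqq \min\{V,t\} + \delta$ belongs to $\M(G)$.
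\end{lemma}

\begin{proof}
The variables $V$ and $\hat{V}$ have the same mean. For $x < t+\delta$ we have $\hat{F}(x) = F(x-\delta) \leq F(x)$, and for $x \geq t+\delta$ we have $\hat{F}(x) = 1 \geq F(x)$. So $\int_{-\infty}^{x}(F-\hat{F})$ starts at $0$, weakly rises, and then weakly falls to $\E\hat{V} - \E V = 0$. It is therefore never negative.
\end{proof}

The next lemma contains the deviation.

\begin{lemma}\label{slack}
In any symmetric equilibrium in which firms are visited, $Y \leq r$ almost surely.
\end{lemma}

\begin{proof}
An equilibrium strategy puts probability one on best responses. It is thus enough to improve on any offer $(p,F)$ for which $\delta \coloneqq \E_{F}(Y-r)^{+} > 0$. Apply Lemma \ref{cap} with $t = p+r$, and raise the price to $p+\delta/2$. The net value becomes
\[\hat{Y} = \min\{Y,r\} + \delta/2.\]
Compare the two offers for a given visitor, holding fixed her history, the draw $Y$, and her net values at the other firms.
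\begin{itemize}
\item If $Y \geq r$, then $\hat{Y} > r$, so she accepts the new offer at once.
\item If $Y<r$ and she buys under the old offer, then $0 \leq Y < z$. She must therefore have visited every firm and found none better than $Y$. Since $\hat{Y}>Y$, the new offer is strictly her best option in the market, and she buys it wherever she stops.
\end{itemize}
The new offer loses no sale, has a higher price, and sells with probability at least $\mathbb{P}_{F}(Y \geq r) > 0$. It is strictly more profitable.
\end{proof}

If firms play a pure strategy and $z \geq 0$, then \eqref{res} says that $\delta = c$. The firm raises its price by half the search cost, just as it could in Diamond's model. It leaves the other half to consumers so that no tie has to be broken.

\begin{example}
Take Example 2.3 of \citet{whit}: $G$ is uniform, $n = \infty$, and $c = 1/32$. Under full information the candidate price is $1/4$, so $z = 1/2$ and a firm sells to a quarter of its visitors. The deviation replaces $V$ by $\min\{V,3/4\} + 1/32$ and raises the price to $17/64$. The probability of a sale rises to $17/64$ as well.
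\end{example}

Comparing Lemma \ref{slack} with \eqref{res} now gives the main result.

\begin{theorem}\label{main}
In any symmetric equilibrium, pure or mixed, in which firms are visited, there is no active search, consumer surplus is $0$, and each firm earns the monopoly profit $\mu$ per visitor. Almost every visitor with a positive match value buys. In particular, if $G(0)=0$, a visited firm sells with probability one.
\end{theorem}

\begin{proof}
By Lemma \ref{slack} and \eqref{res}, $\E(Y-r)^{+} = 0 < \E(Y-z)^{+}$. Hence $z \neq r$, which means that $z<0$ and $r=0$. Because $z<0$, nobody visits a second firm. Because $Y \leq 0$, consumers get no surplus and each buyer pays exactly $V$. Profit per visitor is therefore
\[\E\left[V\mathbf{1}_{\text{sale}}\right] = \E\left[X\mathbf{1}_{\text{sale}}\right] = \mu - \E\left[X\mathbf{1}_{\text{no sale}}\right],\]
where the first equality holds because $V$ is the mean of $X$ given what the visitor knows. A firm that reveals nothing sells to every visitor at any price below $\mu$, so profit is at least $\mu$ (trivially so if $\mu=0$). As $X \geq 0$, profit equals $\mu$, and $X=0$ almost surely when there is no sale.
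\end{proof}

\begin{remark}\label{atom}
\citet{whit} asserts a certain sale without assuming that $G(0)=0$, but the assumption cannot be dropped. For any $G$ with $G(0)<1$, let each firm reveal only whether $X>0$ and charge $\mu/(1-G(0))$. Let consumers make their free visit and buy when indifferent. Net values are never positive, so $z<0$. Each firm earns $\mu$ per visitor, and no offer earns more, since a buyer never pays more than $V$. This is a symmetric equilibrium, and its probability of a sale is $1-G(0)$.
\end{remark}

\subsection{Asymmetric Equilibria}

The proof above is complete, but the same deviation yields more. Let $n$ be finite, and let firm $i$ have its own prior $G_i$, with mean $\mu_i$, and its own pure or mixed strategy. Match values remain independent, the search cost remains common, and consumers choose the order of their visits optimally. Define $z_i$ by $c = \E(Y_i - z_i)^{+}$, and now set $r \coloneqq \max\{0,z_1,\dots,z_n\}$.

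After her free visit, a consumer again follows Weitzman's rule. She moves to an unvisited firm with the highest $z_j$ if that number exceeds $b$, and she stops if $b$ exceeds every unvisited $z_j$. Ties are arbitrary. It is still true that a visitor whose net value exceeds $r$ buys at once. We call a firm \emph{visited} if it is visited with positive probability.

\begin{theorem}\label{asym}
In any equilibrium there is no active search and consumer surplus is $0$. Each visited firm $i$ earns $\mu_i$ per visitor and sells to almost every visitor with a positive match value.
\end{theorem}

\begin{proof}
Lemma \ref{slack} holds for each visited firm. Only the second bullet in its proof needs a change. A visitor who buys at net value $Y<r$ has seen every firm with $z_j > Y$, and nothing she has seen beats $Y$. Holding $\hat{Y}>Y$, she moves on only to firms with $z_j \geq \hat{Y}$. So she sees no firm that she did not see under the old offer, and she buys again.

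Every visited firm thus has $Y_i \leq r$ almost surely, and hence $z_i<r$. In particular, consumer surplus is at most $r$. Suppose that $z_k = r$ for some $k$. We show that a consumer can get more than $r$ by starting at $k$. If $r=0$, the free visit to $k$ gives her $\E Y_k^{+} = c > r$.

If $r>0$, staying home is not optimal, so some firm $i$ is visited first with positive probability. A consumer who found $Y_i<r$ there would move on to a firm with reservation value $r$, and no such firm is visited. So $Y_i = r$ almost surely. By starting at $k$ and moving on to buy from $i$ whenever $Y_k < r-c$, a consumer gets
\[\E\max\{Y_k, r-c\} = r-c+\E(Y_k - r + c)^{+} > r - c + \E(Y_k-r)^{+} = r,\]
where the inequality is strict because $\mathbb{P}(Y_k>r)>0$.

Both cases contradict optimal search. Hence every $z_k$ is negative and $r=0$, and the rest of the proof of Theorem \ref{main} applies to each visited firm.
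\end{proof}

\section{Discussion}

The proof sets two requirements against each other. A consumer pays for a visit only if she has a chance of finding more than her reservation value. A firm that controls its signal never offers more than is needed to close the sale, because it can spread the excess over all visitors and collect it through the price. With a fixed signal the excess cannot be moved, which is why search survives in \citet{wolinsky}.

The deviation relies on the price being hidden. An advertised price increase could cost the firm its visitors, so our argument does not apply to the second theorem of \citet{whit}, on advertised prices; for that setting see also \citet{aw}. It relies as well on a cap above which every visitor buys at once. Consumers who search for free remove that cap, and \citet{bk} show, in a model without prices, that useful disclosure then returns.

\end{document}
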